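\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hau}{{\mathcal H^1}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp higher order rectifiability of entropy productions for the 2D eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m$ be a divergence-free unit vector field in the plane with Besov regularity $B^{1/p}_{p,\infty}$. Lamy and Marconi proved that its productions of odd entropies are 1-rectifiable if $p<3$. Tan, Wang and Wu extended this to $p=3$ and to all entropies. We show that for $p<3$ a strictly stronger form of rectifiability holds, and we identify it exactly. If $1<p<3$, all entropy productions are concentrated on countably many graphs of Lipschitz functions $g$ such that, locally in $s$,
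\begin{align*}
\int\!\!\int_0^1\Big|\frac{g(s+r)+g(s-r)-2g(s)}{r}\Big|^{p-1}\frac{dr}{r}\,ds<\infty\,.
\end{align*}
If $p=1$, that is, if $m\in BV$, they are concentrated on countably many $C^2$ curves. Conversely, for every $p\in[1,3]$, any bounded piece of such a graph lies, up to arbitrarily small length, in the jump set of a $B^{1/p}_{p,\infty}$ solution.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be open. A weak solution of the eikonal equation is a map $m\colon\Omega\to\R^2$ such that
\begin{align}\label{eq:eik}
|m|=1\text{ a.e.},\qquad \dv m=0\text{ in }\mathcal D'(\Omega)\,.
\end{align}
Locally $m=i\nabla u$ with $|\nabla u|=1$, where $i$ is the rotation by $\pi/2$. Following \cite{dkmo}, the singularities of $m$ are studied through the entropy productions $\dv\Phi(m)$, where $\Phi$ belongs to
\begin{align*}
\mathrm{ENT}=\Big\{\Phi\in C^{1,1}(\mathbb S^1;\R^2)\colon e^{i\theta}\cdot\frac{d}{d\theta}\Phi(e^{i\theta})=0\ \ \forall\theta\in\R\Big\}\,.
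\end{align*}
These distributions vanish for smooth solutions. They are measures for the solutions that arise as limits of configurations with bounded Aviles-Giga energy \cite{AG,JK}.

Denote by $J_m$ the jump set of $m$. It consists of the points $y$ such that $m(y+r\,\cdot)$ converges in $L^1_{\rm loc}$, as $r\to0$, to a map taking two distinct values $m^\pm$ on two half-planes $\{\pm x\cdot\mathbf n>0\}$. For solutions whose entropy productions are measures, De Lellis and Otto \cite{DO} proved that $J_m$ is 1-rectifiable, and conjectured the formula
\begin{align}\label{eq:jump}
\dv\Phi(m)=\mathbf n\cdot\big(\Phi(m^+)-\Phi(m^-)\big)\,\Hau\llcorner J_m\,.
\end{align}
We write $m\in B^{1/p}_{p,\infty,\rm loc}(\Omega)$ if, for each $U\subset\subset\Omega$,
\begin{align*}
\int_U|m(x+z)-m(x)|^p\,dx=O(|z|)\qquad\text{as }z\to0\,.
\end{align*}
For bounded maps these classes increase with $p$. The case $p=1$ is $BV_{\rm loc}$, and the case $p=3$ characterizes the solutions with locally finite entropy productions \cite{GL}.

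Lamy and Marconi \cite[Theorem~1.1]{LM} proved \eqref{eq:jump} for $p<3$ and for entropies which are odd up to a constant. Tan, Wang and Wu \cite{TWW} then obtained \eqref{eq:jump} for $p=3$ and all entropies, assuming only that the two Jin-Kohn entropies have finite production. So the 1-rectifiability of entropy productions does not require the supercritical assumption $p<3$. Here we show that this assumption has a stronger geometric consequence. For each $p$, we determine which curves can carry entropy production.

For $g\colon\R\to\R$ and $q>0$, set
\begin{align*}
\Delta_rg(s)=g(s+r)+g(s-r)-2g(s),\qquad
S_qg(s)=\int_0^1\Big|\frac{\Delta_rg(s)}{r}\Big|^q\,\frac{dr}r\,,
\end{align*}
and define the vector spaces
\begin{align*}
\G_1=C^2(\R),\qquad
\G_p=\big\{g\in\mathrm{Lip}(\R)\colon S_{p-1}g\in L^1_{\rm loc}(\R)\big\}\quad\text{for }1<p\leq3\,.
\end{align*}
The last condition is local Besov regularity $B^1_{p-1,p-1}$, defined by differences. By Plancherel's theorem, $\G_3$ contains all Lipschitz functions. A \emph{$\G_p$-graph} is a set $\{x_2=g(x_1)\}$ or $\{x_1=g(x_2)\}$ with $g\in\G_p$.

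\begin{thm}\label{t:main}
Let $1\leq p<3$ and let $m\in B^{1/p}_{p,\infty,\rm loc}(\Omega)$ solve \eqref{eq:eik}. Then $J_m$ is covered, up to an $\Hau$-null set, by countably many $\G_p$-graphs. For every $\Phi\in\mathrm{ENT}$, the entropy production $\dv\Phi(m)$ is given by \eqref{eq:jump}, and is therefore concentrated on these graphs.

If $p>1$ and $g\colon\R\to\R$ is any Lipschitz function, then moreover
\begin{align}\label{eq:dini}
S_{p-1}g(s)<\infty\qquad\text{for a.e. $s$ such that }(s,g(s))\in J_m\,.
\end{align}
\end{thm}

The class $\G_p$ is optimal for every $p$.

\begin{thm}\label{t:conv}
Let $1\leq p\leq3$, $g\in\G_p$, $N>0$ and $\e>0$. There is a solution $m\in B^{1/p}_{p,\infty,\rm loc}(\R^2)$ of \eqref{eq:eik} such that
\begin{align*}
\big|\{s\in[-N,N]\colon(s,g(s))\notin J_m\}\big|<\e\,.
\end{align*}
\end{thm}

Every subset of $J_m$ of positive length is charged by some entropy production, see \eqref{eq:JK}. The two theorems thus give a characterization: \emph{a Borel subset of $\Omega$ is negligible for all entropy productions of all $B^{1/p}_{p,\infty,\rm loc}$ solutions if and only if it meets every $\G_p$-graph in a set of zero length.} For $p=3$ the same holds, with \cite{TWW} in place of Theorem~\ref{t:main}. Different exponents give different classes of negligible sets.

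\begin{cor}\label{c:strict}
Let $1<p\leq3$. There are a solution $m\in B^{1/p}_{p,\infty,\rm loc}(\R^2)$ of \eqref{eq:eik} and a set $K\subset J_m$ with $\Hau(K)>0$, such that $\Hau(K\cap J_{m'})=0$ for every solution $m'$ of class $B^{1/p'}_{p',\infty,\rm loc}$ with $1\leq p'<p$.
\end{cor}

In particular, for every $p<3$, the conclusion of Theorem~\ref{t:main} is strictly stronger than the 1-rectifiability obtained in \cite{LM,TWW}. For viscosity solutions $u$, the $C^2$-rectifiability of the jump set is known, as a consequence of semiconcavity \cite{alberti}. No sign condition is imposed on the jumps here.

\medskip

The exponent $p-1$ has a simple explanation. Suppose that the slope of a jump curve oscillates with amplitude $h$ and wavelength $r$. The characteristics leaving the curve then meet at distance $r/h$. This should create jumps of size $h$, with total length $1/h$ per unit length of the curve. Their contribution to the locally finite measure
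\begin{align*}
\nu_p=|m^+-m^-|^p\,\Hau\llcorner J_m
\end{align*}
is $h^{p-1}$, so the oscillations should be summable over scales with the power $p-1$. For $p=3$ this is the square summability that all rectifiable curves enjoy \cite{jones}.

To make this rigorous we work with straight segments along which $u$ grows at almost unit speed. In Section~\ref{s:rays} we show that such a segment can be prolonged with little loss, unless a thin rectangle around it has large $\nu_p$-mass. These segments cannot cross at a large angle, which allows us to add up the masses. The result is a family of one-sided bounds for $u$ along the jump curve. In Section~\ref{s:rectif} we turn them into two-sided bounds on the curve, using semiconvex envelopes. Section~\ref{s:opt} contains the constructions. The formula \eqref{eq:jump} is an ingredient of the proof. It is not new \cite{TWW}, but for $p<3$ it has a short direct proof, which we give in Section~\ref{s:jump}.

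Throughout, $q=p-1$. We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on the data fixed in the argument at hand.

\section{The jump formula}\label{s:jump}

In this section we collect what we need about entropy productions.

\begin{prop}\label{p:jump}
Let $1\leq p<3$ and let $m\in B^{1/p}_{p,\infty,\rm loc}(\Omega)$ solve \eqref{eq:eik}. Then $\nu_p$ is locally finite, and \eqref{eq:jump} holds for all $\Phi\in\mathrm{ENT}$.
\end{prop}

We use the following part of \cite[Theorem~1]{DO}. Assume that $\dv\Phi(m)$ is a locally finite measure for all smooth entropies $\Phi$. Then $J_m$ is countably $\Hau$-rectifiable with normal $\mathbf n$, and for these entropies
\begin{align}\label{eq:DO}
\dv\Phi(m)=\mu^j+\mu^d\,,
\end{align}
where $\mu^j$ is the right-hand side of \eqref{eq:jump} and $|\mu^d|$ vanishes on sets of finite length.

We also need the size of the density in \eqref{eq:jump}. Every entropy has the form
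\begin{align}\label{eq:Phi}
\Phi(ie^{i\theta})=\varphi'(\theta)e^{i\theta}-\varphi(\theta)ie^{i\theta},\qquad\varphi\in C^{2,1}(\R/2\pi\Z)\,,
\end{align}
with $\varphi(\theta)=-\Phi(ie^{i\theta})\cdot ie^{i\theta}$, and every such $\varphi$ defines an entropy. At a jump point the two traces are $ie^{i(\bar\theta\pm\beta)}$ for some $\beta\in(0,\pi/2]$, and $\mathbf n=\pm ie^{i\bar\theta}$. The jump size is $a=|m^+-m^-|=2\sin\beta$. Up to a sign, the density in \eqref{eq:jump} equals
\begin{align*}
\Big[\varphi'(\bar\theta+s)\sin s-\varphi(\bar\theta+s)\cos s\Big]_{s=-\beta}^{s=\beta}
=\int_{-\beta}^\beta(\varphi''+\varphi)(\bar\theta+s)\sin s\,ds\,.
\end{align*}
These two expressions give
\begin{align}\label{eq:density}
\big|\mathbf n\cdot(\Phi(m^+)-\Phi(m^-))\big|\lesssim\min\big(\|\varphi'\|_\infty\,a,\ \|\varphi'+\varphi'''\|_\infty\,a^3\big)\,.
\end{align}
For the Jin-Kohn entropies, $\varphi=\cos2\theta$ and $\varphi=\sin2\theta$, the absolute values of the densities are
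\begin{align}\label{eq:JK}
\tfrac12a^3|\sin2\bar\theta|\qquad\text{and}\qquad\tfrac12a^3|\cos2\bar\theta|\,,
\end{align}
so they do not vanish simultaneously.

The proof of Proposition~\ref{p:jump} combines the commutator estimates of \cite{DI} with a cut-off around the set of large oscillation. That set is covered as in \cite{LLP}.

\begin{proof}[Proof of Proposition~\ref{p:jump}]
Define $\omega_\e\geq0$ by
\begin{align*}
\omega_\e(x)^p=\e^{-4}\int_{B_\e(x)}\int_{B_\e(x)}|m(y)-m(z)|^p\,dy\,dz\,.
\end{align*}
This function is bounded. For $U\subset\subset\Omega$ and small $\e$,
\begin{align}\label{eq:omega}
\int_U\omega_\e^p\,dx\lesssim\e,\qquad\text{and}\qquad\omega_\e(x)\lesssim\omega_{2\e}(x')\quad\text{if }|x-x'|\leq\e\,.
\end{align}
We first prove \eqref{eq:jump} for smooth $\Phi$. For this we may assume $p\geq2$. Extend $\Phi$ to $\R^2$ as $\eta(|z|)\Phi(z/|z|)$, with $\eta\in C_c^\infty(0,\infty)$ and $\eta(1)=1$. Let $m_\e=m*\rho_\e$, with $\rho_\e$ an even mollifier supported in $B_\e$. There is a smooth map $\Psi$ such that $\dv\Phi(m_\e)=\Psi(m_\e)\cdot\nabla(1-|m_\e|^2)$, see \cite{dkmo}. Hence $\mu=\dv\Phi(m)$ satisfies $\mu*\rho_\e=\dv R_\e+f_\e$, where
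\begin{align*}
R_\e&=\Phi(m)*\rho_\e-\Phi(m_\e)+(1-|m_\e|^2)\Psi(m_\e),&|R_\e|&\lesssim\omega_\e^2\,,\\
f_\e&=-(1-|m_\e|^2)\dv\Psi(m_\e),&|f_\e|&\lesssim\e^{-1}\omega_\e^3\,.
\end{align*}
By \eqref{eq:omega}, $\mu$ is a locally finite measure, so \eqref{eq:DO} applies.

Fix $\zeta\in C_c^1(\Omega)$, $\delta>0$ and $L\geq1$, and let $G_\e=\supp\zeta\cap\{\omega_\e>\delta\}$. By \eqref{eq:omega}, a maximal $2\e$-separated subset of $G_\e$ has at most $C_\delta/\e$ points. Let $V_\e$ be the union of the discs of radius $(L+3)\e$ centered at these points, so that $|V_\e|\leq C_\delta L^2\e$. The set where $|\mu^d|$ has positive upper 1-density has $\sigma$-finite length. Therefore $|\mu^d|(B_r(x))=o(r)$ for $|\mu^d|$-a.e.\ $x$, and Egorov's theorem gives $|\mu^d|(V_\e)\to0$ as $\e\to0$.

Set $\chi=\min(1,\dist(\cdot,G_\e)/(L\e))$. By H\"older's inequality,
\begin{align*}
\int|\zeta||R_\e||\nabla\chi|\,dx\lesssim\frac{\e^{2/p}|V_\e|^{1-2/p}}{L\e}\leq C_\delta L^{1-4/p},\qquad
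\int|\zeta\chi f_\e|\,dx\lesssim\delta^{3-p}\,.
\end{align*}
Since $R_\e\to0$ in $L^1_{\rm loc}$, it follows that
\begin{align*}
\limsup_{\e\to0}\Big|\int(\zeta\chi)*\rho_\e\,d\mu\Big|\leq C_\delta L^{1-4/p}+C\delta^{3-p}\,.
\end{align*}
We have $(\zeta\chi)*\rho_\e=\zeta*\rho_\e$ outside $V_\e$, and $|(\zeta\chi)*\rho_\e|\leq|\zeta|*\rho_\e$ everywhere. Letting $\e\to0$, then $L\to\infty$, then $\delta\to0$, we get $|\int\zeta\,d\mu^d|\leq\int|\zeta|\,d|\mu^j|$. As $\mu^d$ and $\mu^j$ are mutually singular, $\mu^d=0$.

We return to the original exponent $p$. Let $K\subset J_m\cap U$ be a finite union of disjoint compact subsets of rotated 1-Lipschitz graphs. For small $\e$ we have $\Hau(K\cap B_\e(x))\leq3\e$ for all $x$. So \eqref{eq:omega} gives
\begin{align*}
\int_K\omega_\e^p\,d\Hau\lesssim\frac1\e\int_{U+B_\e}\omega_{2\e}^p\,dx\lesssim1\,,
\end{align*}
with a constant independent of $K$. On $J_m$ we have $\omega_\e^p\to\pi^2a^p/2$, and we conclude that $\nu_p(U)<\infty$. Finally, \eqref{eq:jump} extends to all $\Phi\in\mathrm{ENT}$ by mollifying $\varphi$ in \eqref{eq:Phi}, using \eqref{eq:density} and dominated convergence.
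\end{proof}

\section{Almost straight characteristics}\label{s:rays}

In this section $m$ is as in Theorem~\ref{t:main}. We fix a disc $B\subset\subset\Omega$, write $m=i\nabla u$ in $B$, and extend $u$ to a 1-Lipschitz function on $\R^2$.

Let $y\in J_m\cap B$ and let $\xi^\pm=-im^\pm(y)$ be the traces of $\nabla u$. Blowing up at $y$, we see that either
\begin{align}\label{eq:valley}
u(y+z)=u(y)+\max(\xi^+\cdot z,\ \xi^-\cdot z)+o(|z|)\,,
\end{align}
or the same holds with a minimum. In the first case we call $y$ a \emph{valley point}, and then $\xi^\pm\cdot\mathbf n=\pm a/2$. In the second case $y$ is a valley point of $-u$.

The \emph{defect} of an oriented segment $[x,x']$ is
\begin{align*}
d(x,x')=|x'-x|-u(x')+u(x)\in[0,2|x'-x|]\,.
\end{align*}
It is additive under subdivision of the segment. The same quantity is used in \cite{LLP} to show that certain integral curves are almost straight. In this section and the next, sums over $T$ run over $T\in\{2^{-k}\colon k\geq0\}$.

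\begin{prop}\label{p:rays}
For $\Hau$-a.e.\ valley point $y\in B$, and for each sign $\pm$, the following holds.
\begin{enumerate}
\item[(i)] If $1<p<3$, there are unit vectors $e_T^\pm$ such that $e_T^\pm\to\xi^\pm$ as $T\to0$ and
\begin{align*}
\sum_T\Big(\frac{d(y,y+Te_T^\pm)}{T}\Big)^{q/2}<\infty\,.
\end{align*}
\item[(ii)] If $p=1$, then $d(y,y+T\xi^\pm)=0$ for all small $T$.
\end{enumerate}
\end{prop}

We will often use the following estimate. Let $[x,x']$ have direction $e\in\mathbb S^1$, and let $z\in[x,x']$ be at distance at least $\tau$ from both endpoints. Then
\begin{align}\label{eq:twosided}
|u(z+w)-u(z)-e\cdot w|\leq d(x,x')+\frac{|w|^2}{2\tau}\qquad\forall w\in\R^2\,.
\end{align}
To see this, compare $u(z+w)$ with $u(x)$ and $u(x')$, and use the inequality $|te+w|\leq t+e\cdot w+|w|^2/(2t)$. Comparison with the far endpoint alone gives
\begin{align}\label{eq:onesided}
u(y+w)-u(y)\geq e\cdot w-\frac{|w|^2}{2T}-d(y,y+Te)\qquad\forall w\in\R^2\,.
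\end{align}

Part (i) rests on the next lemma, which is proved at the end of the section.

\begin{lem}\label{l:prolong}
Let $1<p<3$ and $\eta>0$. There is $\e\in(0,1)$, depending only on $p$ and $\eta$, with the following property. Let $B_{5T}(y)\subset B$, $e\in\mathbb S^1$, and write $d(t)=d(y,y+te)$. Assume that $d(4T)=h^2T$ with $0<h\leq\e^2$, and that the rectangle
\begin{align*}
R(y,e,T,h)=\{y+te+x\,ie\colon T/4<t<3T,\ |x|<hT/\e\}
\end{align*}
has $\nu_p$-mass at most $\e h^pT$. Then
\begin{align}\label{eq:harnack}
d(2T)\leq100\,d(T)+\eta\,d(4T)\,.
\end{align}
If in addition $d(y,y+Te')\geq d(T)$ for all $e'\in\mathbb S^1$ with $|e'-e|\leq h$, then
\begin{align}\label{eq:noloss}
d(2T)\leq d(T)+\eta\,d(4T)\,.
\end{align}
\end{lem}

Before proving Proposition~\ref{p:rays} we localize. The labels $\pm$ can be exchanged, so it suffices to treat the sign $+$. Up to a null set, $J_m$ is covered by countably many $C^1$ curves with normal $\mathbf n$. Hence it suffices to consider a set $E\subset\subset B$ of valley points such that, in suitable orthonormal coordinates and for some $\delta\in(0,1/4)$:
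\begin{itemize}
\item $E$ lies in the graph $\{x_2=g(x_1)\}$ of a $\delta$-Lipschitz function $g$;
\item there is a closed arc $\mathcal C\subset\{e\in\mathbb S^1\colon e_2\geq2\delta\}$ which, for all $y\in E$, contains $\xi^+(y)$ in its interior and does not contain $\xi^-(y)$.
\end{itemize}
By subdividing $E$ further we can take $\mathcal C$ as short as we wish. The height $\hgt(x)=x_2-g(x_1)$ is 2-Lipschitz. For $y,y'\in E$, $e\in\mathcal C$ and $t>0$ we have
\begin{align}\label{eq:transv}
\delta t\leq\hgt(y+te)\leq2t,\qquad|(y-y')\cdot ie|\geq\frac\delta2|y-y'|\,.
\end{align}
The second inequality implies, for $z=y+te$ and $z'=y'+t'e'$ with $e,e'\in\mathcal C$ and $t,t'\geq0$,
\begin{align}\label{eq:feet}
\frac\delta2|y-y'|\leq|z-z'|+t'|e-e'|\,.
\end{align}

\begin{proof}[Proof of Proposition~\ref{p:rays}(i)]
Set $\Lambda=400$ and $\eta=1/(2\Lambda^2)$. Let $\e$ be given by Lemma~\ref{l:prolong}, and let $h_0=\delta\e^2/16$. We only consider dyadic $T$ so small that $B_{5T}(y)\subset B$ for all $y\in E$.

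\emph{Step 1. The scales at which the lemma does not apply.} For $y\in E$, let $H_T(y)$ be the supremum of the numbers $h\in(0,h_0]$ such that, for some $e\in\mathcal C$,
\begin{align}\label{eq:heavy}
d(y,y+4Te)=h^2T\qquad\text{and}\qquad\nu_p(R(y,e,T,h))>\e h^pT\,.
\end{align}
If there is no such $h$, set $H_T(y)=0$. We claim that
\begin{align}\label{eq:sumH}
\sum_TH_T(y)^q<\infty\qquad\text{for $\Hau$-a.e. }y\in E\,.
\end{align}

Fix $T$. Suppose that $(y,e,h)$ and $(y',e',h')$ satisfy \eqref{eq:heavy}, that $h'\leq h$, and that the two rectangles meet. Their axes then contain points $z,z'$ with $|z-z'|\leq r:=2hT/\e$. For $|w|\leq r$, the estimate \eqref{eq:twosided}, applied to each of the two segments, gives
\begin{align*}
u(z+w)-u(z)=e\cdot w+O(r^2/T)=e'\cdot w+O(r^2/T)\,.
\end{align*}
Thus $|e-e'|\lesssim r/T$, and \eqref{eq:feet} yields $|y-y'|\leq KhT$ for some $K=K(\delta,\e)$.

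For each $y$ with $H_T(y)>0$, choose $e(y)$ and $h(y)>H_T(y)/2$ satisfying \eqref{eq:heavy}. Apply Vitali's covering lemma to the discs $B_{Kh(y)T}(y)$. We obtain disjoint discs, with centers $y_j$ and parameters $h_j$, such that for each such $y$ there is $j$ with $h(y)\leq2h_j$ and $|y-y_j|\leq5Kh_jT$. By the previous paragraph the corresponding rectangles are disjoint. By \eqref{eq:transv} they lie in the layer $\Sigma_T=B\cap\{\delta T/8\leq\hgt\leq7T\}$. Therefore $H_T^q$ is bounded by the Borel function $\sum_j(4h_j)^q\mathbf 1_{\{|y-y_j|\leq5Kh_jT\}}$, whose integral over the graph of $g$ is
\begin{align*}
\lesssim\sum_jh_j^{q+1}T\lesssim\nu_p(\Sigma_T)\,.
\end{align*}
The layers $\Sigma_T$ have bounded overlap and $\nu_p(B)<\infty$. This proves \eqref{eq:sumH}.

\emph{Step 2. Iteration.} Fix $y$ as in \eqref{eq:sumH}. Let $e_T$ minimize $d(y,y+Te)$ over $e\in\mathcal C$, and let $D(T)$ be the minimum. By \eqref{eq:valley}, $e_T\to\xi^+$. Again by \eqref{eq:valley}, we can choose a dyadic $T_0$ such that, for all $t,T\leq T_0$, the number $h$ defined by $h^2t=d(y,y+4te_T)$ is smaller than both $h_0$ and $\dist(e_T,\mathbb S^1\setminus\mathcal C)$.

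Let $T=2^{-N}T_0$ with $N\geq0$, and set
\begin{align*}
d_j=d(y,y+2^jTe_T),\qquad b_j=2^jT\,H_{2^jT}(y)^2\,.
\end{align*}
For $0\leq j\leq N$, either Lemma~\ref{l:prolong} applies at the scale $2^jT$ in the direction $e_T$, or $d_{j+1}\leq d_{j+2}\leq b_j$. In both cases
\begin{align}\label{eq:rec}
d_{j+1}\leq100\,d_j+\eta\,d_{j+2}+b_j\,,
\end{align}
and for $j=0$ the minimality of $e_T$ gives
\begin{align}\label{eq:rec0}
d_1\leq d_0+\eta\,d_2+b_0\,.
\end{align}
Let $M=\max_{0\leq j\leq N+2}\Lambda^{-j}d_j$. If the maximum is attained at an index $j+1$ with $0\leq j\leq N$, then \eqref{eq:rec} gives $M\leq M/4+\eta\Lambda M+\Lambda^{-j-1}b_j$, hence $M\leq\Lambda^{-j}b_j$. If it is attained at $N+2$, then $M\leq\Lambda^{-N}T_0\leq T^2/T_0$. In all cases
\begin{align*}
M\leq d_0+\sum_{j=0}^N\Lambda^{-j}b_j+\frac{T^2}{T_0}\,.
\end{align*}
Now $\eta d_2\leq M/2$, $d_0=D(T)$ and $D(2T)\leq d_1$. Inserting this in \eqref{eq:rec0}, we find that $\alpha_T=D(T)/T\in[0,2]$ satisfies
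\begin{align*}
\alpha_{2T}\leq\frac34\alpha_T+\sum_{j=0}^N2^{-j}H_{2^jT}(y)^2+\frac T{T_0}\,.
\end{align*}
Raise this to the power $q/2<1$, use subadditivity, and sum over dyadic $T\in[T_1,T_0]$. The terms $(3/4)^{q/2}\alpha_T^{q/2}$ with $T>T_1$ are absorbed by the left-hand side. By \eqref{eq:sumH}, the remaining terms are bounded independently of $T_1$. Hence $\sum_T\alpha_T^{q/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rays}(ii)]
Here $\xi=\nabla u\in BV(B)$. Let $\mu=|D\xi|\llcorner(B\cap\{\hgt>0\})$. We use a large constant $L=L(\delta)$ and a small absolute constant $\e$. Then we take $h_0$ small and $K$ large, depending on $\delta$ and $L$. We assume that $\mathcal C$ has diameter at most $h_0$.

Fix a small $T$. A pair $(e,h)\in\mathcal C\times(0,h_0]$ is \emph{admissible} at $y\in E$ if
\begin{align*}
d(y+Te/4,\ y+3Te/4)\leq h^2T\,.
\end{align*}
Its \emph{tube} is the open $LhT$-neighborhood of $[y,y+Te]$. An admissible pair is \emph{heavy} if its tube has $\mu$-mass greater than $\e hT$.

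In Steps 1 and 2 we rescale so that $T=1$, and we use the coordinates $(t,x)\mapsto y+te+x\,ie$. By \eqref{eq:transv}, the rectangle $\{1/3<t<2/3,\ |x|<Lh_0\}$ lies in $\{\hgt>0\}$. We use the slicing theory and the chain rule for $BV$ maps \cite{AFP}.

\emph{Step 1. If $(e,h)$ is admissible at $y$, $(e',h')$ is admissible at $y'$, $h'\leq h$, the tubes meet and $|y-y'|\geq Kh$, then $(e,H)$ is heavy at $y$ for some $H>2h$.}

Let $H=|e-e'|\leq h_0$. By \eqref{eq:feet}, $\delta|y-y'|/2\leq2Lh+H$. For large $K$ this gives $|y-y'|\leq4H/\delta$, and thus $H\geq\delta Kh/4$. For $t\in(1/3,2/3)$, the section $\{t\}\times(-LH/2,LH/2)$ therefore meets the two segments of small defect at points $z$ and $z'$, at distance at least $1/24$ from their endpoints. By \eqref{eq:twosided}, the averages of $\partial_xu$ over $[z,z+h\,ie]$ and $[z',z'+h\,ie]$ are $O(h)$ and $e'\cdot ie+O(h)$. For large $K$ they differ by at least $H/4$. Integrating in $t$, we see that the tube of $(e,H)$ has mass at least $H/12>\e H$.

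\emph{Step 2. There is an absolute constant $C_1$ with the following property. If $(e,h)$ is admissible at $y$ but not heavy, and $\dist(e,\mathbb S^1\setminus\mathcal C)>C_1h$, then there is $e'\in\mathcal C$ with $|e'-e|\leq C_1h$ and}
\begin{align}\label{eq:improve}
d(y+\tau e',\ y+3e'/4)\leq\frac{h^2}{16\tau}\qquad\text{for }\frac{8h}\delta\leq\tau\leq\frac14\,.
\end{align}
In particular $(e',h/2)$ is admissible at $y$.

Since $|\xi-e|^2=2(1-\partial_tu)$, the estimate \eqref{eq:twosided} gives $\int_{1/3}^{2/3}\int_{-h}^h|\xi-e|^2\,dx\,dt\lesssim h^3$. The variation $V(t)$ of $\xi(t,\cdot)$ on $(-Lh,Lh)$ satisfies $\int_{1/3}^{2/3}V\,dt\leq\e h$. So for $t$ in a set of positive measure, $V(t)\leq12\e h$ and the average of $|\xi(t,\cdot)-e|$ over $(-h,h)$ is $O(h)$. Let $\lambda=\sqrt\e\,h$. Splitting this set of $t$ into finitely many parts, we find $e'\in\mathbb S^1$ with $|e'-e|\leq C_1h$ such that
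\begin{align}\label{eq:sections}
|\xi(t,\cdot)-e'|\leq\lambda\ \text{ a.e. in }(-Lh,Lh),\quad\text{for $t$ in a set of positive measure.}
\end{align}

Let $\psi\in C^1(\R^2;[0,1])$ vanish on $B_\lambda(e')$, equal 1 outside $B_{2\lambda}(e')$, and satisfy $|\nabla\psi|\leq2/\lambda$. We claim that
\begin{align}\label{eq:transport}
|\partial_{e'}\psi(\xi)|\lesssim|D\xi|\,,
\end{align}
with an absolute constant. The density $A$ of the diffuse part of $D\xi$ is a symmetric matrix, and $A\xi=0$ because $|\xi|=1$. So $|Ae'|=|A(e'-\xi)|\leq2\lambda|A|$ wherever $\nabla\psi(\xi)\neq0$. This proves \eqref{eq:transport} for the diffuse part. At a jump of size $a$ with $\psi(\xi^+)\neq\psi(\xi^-)$, one trace lies in $B_{2\lambda}(e')$, so $|\mathbf n\cdot e'|\leq a/2+2\lambda$. Multiplying by $|\psi(\xi^+)-\psi(\xi^-)|\leq\min(1,2a/\lambda)$ gives at most $5a$. This proves \eqref{eq:transport}.

Consider the segments $\{y+te'+x\,ie'\colon4\lambda/\delta<t<9/10\}$ for $|x|<\lambda$. They lie in the tube and in $\{\hgt>0\}$. By \eqref{eq:sections}, on almost each of them $\psi(\xi)$ vanishes on a set of positive length. By \eqref{eq:transport}, the variation of $\psi(\xi)$ along them is on average $O(\e h/\lambda)=O(\sqrt\e)$. Hence, for a set of $x$ of positive measure, $\psi(\xi)<1$ and thus $|\xi-e'|<2\lambda$ a.e.\ on the segment. One of these segments then has defect at most $2\lambda^2$. Applying \eqref{eq:twosided} to it with $w=-x\,ie'$ bounds the left-hand side of \eqref{eq:improve} by $C\lambda^2/\tau$. This gives \eqref{eq:improve} for small $\e$.

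\emph{Step 3. Conclusion.} Let $E_T$ be the set of $y\in E$ at which some pair is heavy. For each $y\in E_T$ choose a heavy pair whose parameter $h(y)$ exceeds half of the supremum of the possible values. Select disjoint discs $B_{Kh(y_j)T}(y_j)$ by Vitali's lemma. By Step 1 the corresponding tubes are disjoint, so
\begin{align*}
\Hau(E_T)\lesssim\sum_jh(y_j)T\lesssim\mu(\{0<\hgt<CT\})\longrightarrow0\qquad\text{as }T\to0\,.
\end{align*}
Thus a.e.\ $y\in E$ lies outside $E_T$ for arbitrarily small dyadic $T$. Fix such a point $y$, and $h\leq h_0$ with $4C_1h<\dist(\xi^+,\mathbb S^1\setminus\mathcal C)$. By \eqref{eq:valley}, we can choose $T$ such that $y\notin E_T$ and $(\xi^+,h)$ is admissible. Step 2 can now be iterated indefinitely, and the directions converge to some $e\in\mathcal C$. Passing to the limit in \eqref{eq:improve}, and then letting $\tau\to0$, gives $d(y,y+3Te/4)=0$. Finally \eqref{eq:valley} forces $e=\xi^+$.
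\end{proof}

It remains to prove Lemma~\ref{l:prolong}. An anisotropic blow-up leads to Burgers' equation. Compactness follows from Tartar's method \cite{tartar}, and the limit is regular by the argument used for zero-energy states in \cite{JOP}. The rescaled angles are not uniformly bounded, so we must also exclude concentration in the equation for the potential.

\begin{proof}[Proof of Lemma~\ref{l:prolong}]
Suppose that there are counterexamples $u_k$, $h_k$ with $\e=\e_k\to0$. We normalize so that $y=0$, $e=(1,0)$, $T=1$ and $u_k(0)=0$. Write $\nabla u_k=e^{i\theta_k}$ with $\theta_k\in(-\pi,\pi]$, and set
\begin{align*}
w_k(t,x)=\frac{u_k(t,h_kx)-t}{h_k^2},\qquad v_k(t,x)=\frac{\theta_k(t,h_kx)}{h_k}
\end{align*}
for $1/4<t<3$ and $|x|<1/\e_k$. These rectangles exhaust the strip $S=(1/4,3)\times\R$. By \eqref{eq:twosided}, $|w_k|\lesssim1+x^2$. Moreover
\begin{align*}
-\partial_tw_k=\frac{1-\cos(h_kv_k)}{h_k^2}\gtrsim v_k^2,\qquad\partial_xw_k=\frac{\sin(h_kv_k)}{h_k}=v_k+O(h_kv_k^2)\,.
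\end{align*}
Hence $v_k$ is bounded in $L^2_{\rm loc}(S)$ and $w_k$ is bounded in $W^{1,1}_{\rm loc}(S)$. Along a subsequence, $w_k\to w$ a.e., and $v_k$ generates a Young measure with finite second moments. We denote its averages by $\langle\cdot\rangle$.

\emph{Step 1. Entropies.} Let $G\in C^\infty(\R)$ with $G'$ compactly supported, and let
\begin{align*}
Z(v)=\big(G'(v),\ vG'(v)-G(v)\big)\,.
\end{align*}
Fix $\kappa\in C_c^\infty(-\pi,\pi)$ equal to 1 on $[-1,1]$. Let $\Phi^k$ be the entropy \eqref{eq:Phi} given by $\varphi(\theta)=h_k\kappa(\theta)G(\theta/h_k)$. We have $|\varphi'|\lesssim1$ and $|\varphi'''|\lesssim h_k^{-2}$. Since $\min(a,a^3h_k^{-2})\leq a^ph_k^{1-p}$, Proposition~\ref{p:jump} and \eqref{eq:density} show that the production of $\Phi^k$ in the rectangle $R$ has total variation $O(\e_kh_k)$.

Define $Z_k=(\Phi^k_1,\Phi^k_2/h_k)$, evaluated at $i\nabla u_k(t,h_kx)$. Then $\dv_{t,x}Z_k$ has total variation $O(\e_k)$. Direct computation from \eqref{eq:Phi} gives
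\begin{align}
Z_k&=Z(v_k)+\big(O(h_k),\,O(h_k|v_k|)\big)\,,\label{eq:Zk}\\
Z_k\cdot\nabla w_k&=Z(v_k)\cdot(-v_k^2/2,\ v_k)+O(h_kv_k^2)\,.\label{eq:Zw}
\end{align}
In particular $Z_k$ is bounded, because $h_k|v_k|\leq\pi$. By Murat's lemma, $\dv Z_k$ is precompact in $H^{-1}_{\rm loc}$. The div-curl lemma \cite{tartar} gives, for any two maps $Z,\tilde Z$ as above,
\begin{align}\label{eq:comm}
\dv\langle Z\rangle=0,\qquad\langle\det(Z,\tilde Z)\rangle=\det(\langle Z\rangle,\langle\tilde Z\rangle)\,.
\end{align}

\emph{Step 2. Strong convergence.} Let $Z^c(v)=\mathbf 1_{v>c}\,(1,c)$. Let $G'$ converge boundedly and pointwise to $\mathbf 1_{(c,K]}$, with $G(-\infty)=0$ and supports in a fixed compact set. This shows that \eqref{eq:comm} holds for the maps $Z^c-Z^K$. Since $\det(Z^K,Z^K)=0$ and $|Z^K(v)|\leq2|v|\mathbf 1_{v>K}$ for $K\geq1$, we may let $K\to\infty$. For $f_c=\langle\mathbf 1_{v>c}\rangle$ we obtain
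\begin{align*}
\partial_tf_c+c\,\partial_xf_c=0,\qquad f_{c'}=f_cf_{c'}\quad\text{for }c<c'\,.
\end{align*}
The second identity implies that the Young measure is a Dirac mass a.e. So $v_k\to v$ in $L^1_{\rm loc}(S)$, $\partial_xw=v$, and $f_c=\mathbf 1_{v>c}$.

\emph{Step 3. Regularity of the limit.} By the first identity, $\mathbf 1_{v(t,x)>c}=F_c(x-ct)$ a.e., for some function $F_c$. Call $z=(t,x)$ \emph{good} if, for all rational $c$, the point $x-ct$ is a Lebesgue point of $F_c$ with value $\mathbf 1_{v(z)>c}$. Almost every point is good.

Let $z$ and $z'=(t',x')$ be good, and let $v(z)<c<c'<v(z')$ with $c,c'$ rational. The line of speed $c$ through $z$ and the line of speed $c'$ through $z'$ cannot meet in $S$. Indeed, the disjoint sets $\{v\leq c\}$ and $\{v>c'\}$ would both have density one at the intersection. Letting $c\to v(z)$ and $c'\to v(z')$, we see that the lines with speeds $v(z)$ and $v(z')$ do not meet in $S$ either. Hence, for all good $z,z'$,
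\begin{align}\label{eq:lip}
\min(t-1/4,\,3-t)\,|v(z)-v(z')|\leq|x'-x+(t-t')v(z')|\,.
\end{align}
Thus $v$ is locally bounded, it has a locally Lipschitz representative, and \eqref{eq:lip} holds everywhere in $S$.

We now pass to the limit in $\dv(w_kZ_k)=w_k\dv Z_k+Z_k\cdot\nabla w_k$. The main term in \eqref{eq:Zw} is a Lipschitz function of $v_k$, so we get
\begin{align*}
\dv\big(wZ(v)\big)=Z(v)\cdot(-v^2/2,\ v)\,.
\end{align*}
Given an open set $U\subset\subset S$, choose $G$ equal to the identity near the range of $v|_U$. Then $Z(v)=(1,0)$ in $U$. We conclude that $\partial_tw=-v^2/2$ in $S$, and $w\in C^1(S)$.

\emph{Step 4. Conclusion.} Since $u_k$ is 1-Lipschitz,
\begin{align*}
w_k(t',x')-w_k(t,x)\leq\frac{(x'-x)^2}{2(t'-t)}\qquad\text{for }t'>t\,.
\end{align*}
Compare any point of $S$ with slightly earlier and slightly later points of convergence. As $w$ is continuous, this shows that $w_k\to w$ everywhere in $S$. In particular the normalized defects $h_k^{-2}d(t)=-w_k(t,0)$ converge to $\bar d(t)=-w(t,0)\geq0$, and $\bar d'(t)=v(t,0)^2/2$.

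By \eqref{eq:lip}, $|v(t,0)|\leq7|v(t',0)|$ for all $t,t'\in[1/2,2]$. Hence
\begin{align*}
\bar d(2)-\bar d(1)\leq98\big(\bar d(1)-\bar d(1/2)\big)\leq98\,\bar d(1)\,.
\end{align*}
Since $h_k^{-2}d(4)=1$, the inequality \eqref{eq:harnack} holds for large $k$.

So for large $k$ the minimality assumption holds and \eqref{eq:noloss} fails. For $|x|\leq1/2$ and $t_k=(1-h_k^2x^2)^{1/2}$, minimality gives $u_k(t_k,h_kx)\leq u_k(1,0)$. Therefore $u_k(1,h_kx)\leq u_k(1,0)+1-t_k$, and in the limit $w(1,x)\leq w(1,0)+x^2/2$. Thus $v(1,0)=0$. It follows that $v(t,0)=0$ on $[1/2,2]$, and $\bar d(2)=\bar d(1)$. Then \eqref{eq:noloss} holds for large $k$, a contradiction.
\end{proof}

\section{Higher order rectifiability}\label{s:rectif}

For a Lipschitz function $f\colon\R\to\R$ and $T>0$, let $f_T$ be the supremum of all parabolas $P\leq f$ with $P''=-1/T$. Equivalently, $f_T+s^2/(2T)$ is the convex envelope of $f+s^2/(2T)$. Theorem~\ref{t:main} follows from Proposition~\ref{p:rays} and the next statement.

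\begin{prop}\label{p:envelope}
Let $f\colon\R\to\R$ be Lipschitz and $1\leq p<3$. Set
\begin{align*}
A_p(f)=\Big\{s\colon\sum_T\Big(\frac{f(s)-f_T(s)}T\Big)^{q/2}<\infty\Big\}\ \text{ if }p>1,\qquad A_1(f)=\bigcup_T\{f=f_T\}\,.
\end{align*}
Then $A_p(f)$ is covered, up to a null set, by countably many sets $\{f=\tilde f\}$ with $\tilde f\in\G_p$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The formula \eqref{eq:jump} is Proposition~\ref{p:jump}. The rectifiable set $J_m$ is covered, up to a null set, by countably many Lipschitz graphs over the two axes. By symmetry it suffices to consider one graph $\gamma(s)=(s,g(s))$, with $g$ Lipschitz, and to prove:
\begin{align}\label{eq:claim}
\begin{gathered}
\{s\colon\gamma(s)\in J_m\}\text{ is covered, up to a null set,}\\
\text{by countably many sets }\{g=\tilde g\}\text{ with }\tilde g\in\G_p\,.
\end{gathered}
\end{align}
We work in a disc $B$ as in Section~\ref{s:rays}. Arguing with both $u$ and $-u$, we need only consider valley points. At almost every such point $y=\gamma(s)$, the conclusion of Proposition~\ref{p:rays} holds and $\xi^+-\xi^-$ is normal to the graph. In particular $\xi_2^+\neq\xi_2^-$. Splitting into countably many sets, we may assume that two fixed rationals $c_1<c_2$ lie strictly between $\xi_2^-$ and $\xi_2^+$.

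Let $c\in\{c_1,c_2\}$, $M=1+\mathrm{Lip}(g)^2$, and
\begin{align*}
f^c=(u\circ\gamma-c\,g)/M\,.
\end{align*}
Let $e_T^\pm$ be given by Proposition~\ref{p:rays}, with $e_T^\pm=\xi^\pm$ if $p=1$, and let $D_T=\max_\pm d(y,y+Te_T^\pm)$. For small $T$, some convex combination of $e_T^+$ and $e_T^-$ has the form $(\ell,c)$. Take the same convex combination of the two inequalities \eqref{eq:onesided} with $w=\gamma(s')-\gamma(s)$. This gives
\begin{align*}
f^c(s')\geq f^c(s)+\frac\ell M(s'-s)-\frac{(s'-s)^2}{2T}-D_T\qquad\forall s'\in\R\,.
\end{align*}
Hence $f^c(s)-(f^c)_T(s)\leq D_T$, and $s\in A_p(f^c)$. Since $g=M(f^{c_1}-f^{c_2})/(c_2-c_1)$ and $\G_p$ is a vector space, Proposition~\ref{p:envelope} implies \eqref{eq:claim}.

To prove \eqref{eq:dini}, let $Z=\{g=\tilde g\}$ with $\tilde g\in\G_p$. For $s\in Z$ we have
\begin{align*}
S_q(g-\tilde g)(s)\lesssim\int_{|s'-s|<1}\frac{\dist(s',Z)^q}{|s'-s|^{1+q}}\,ds'\,.
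\end{align*}
This Marcinkiewicz integral is locally integrable on $Z$, by Fubini's theorem (see \cite[Chapter~I]{stein}). So $S_qg<\infty$ a.e.\ on $Z$.
\end{proof}

The proof of Proposition~\ref{p:envelope} uses a standard estimate for sums of localized functions. For $r,r'>0$ let $W(r,r')=\max(r/r',r'/r)$, and set $\kappa=\min(q,1)$. For any numbers $X_j$ and any $r>0$, H\"older's inequality (or subadditivity, if $q\leq1$) gives
\begin{align}\label{eq:holder}
\Big(\sum_{j\in\Z}|X_j|\Big)^q\lesssim\sum_{j\in\Z}W(2^{-j},r)^{\kappa/2}|X_j|^q\,.
\end{align}

\begin{lem}\label{l:atoms}
Let $q>0$. For each dyadic interval $Q$, let $A_Q$ be a continuous function supported in $3Q$, whose second derivative is a measure of total variation at most $b_Q$. If $f=\sum_QA_Q$ pointwise, then $\int_\R S_qf\,ds\lesssim\sum_Qb_Q^q|Q|$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:atoms}]
The function $\Delta_rA_Q$ is supported in a set of measure at most $9|Q|$, and
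\begin{align*}
\|\Delta_rA_Q\|_\infty\lesssim b_Q\min(r,|Q|),\qquad\|\Delta_rA_Q\|_1\leq b_Qr^2\,.
\end{align*}
These bounds imply $\int|\Delta_rA_Q/r|^q\,ds\lesssim W(|Q|,r)^{-\kappa}\,b_Q^q|Q|$. For fixed $r$ and $|Q|$, the supports have bounded overlap. Applying \eqref{eq:holder} to the sum over generations, we get
\begin{align*}
\int\Big|\frac{\Delta_rf}r\Big|^qds\lesssim\sum_QW(|Q|,r)^{-\kappa/2}\,b_Q^q|Q|\,.
\end{align*}
It remains to integrate with respect to $dr/r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:envelope}]
The function $f_T$ is semiconvex, so it coincides with a $C^2$ function outside a set of arbitrarily small measure (see \cite{alberti}). This settles the case $p=1$. Assume now $p>1$.

Let $L=\mathrm{Lip}(f)$. The functions $f_T$ are $L$-Lipschitz and increase as $T$ decreases. Call \emph{$T$-gap} a connected component $I=(a,b)$ of $\{f_T<f\}$. On a $T$-gap $f_T''=-1/T$, so $|I|\leq2LT$. In particular $f_T\to f$ uniformly. Each $(T/2)$-gap lies in a $T$-gap.

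Let $\ell$ be the affine function equal to $f$ at $a$ and $b$. By semiconvexity, $f_{T'}\leq\ell+(s-a)(b-s)/(2T')$ on $I$ for all $T'>0$, with equality for $T'=T$. Hence, on $I$,
\begin{align}\label{eq:gap}
f-f_{2T}\geq f_T-f_{2T}\geq\frac{(s-a)(b-s)}{4T}\,.
\end{align}
The function $\alpha_{T,I}=(f_{T/2}-f_T)\mathbf 1_I$ is continuous and nonnegative, so its kinks at $a$ and $b$ are convex. Thus $\alpha_{T,I}''\geq-T^{-1}\mathbf 1_I$ on $\R$. Since this measure has zero integral,
\begin{align}\label{eq:alpha}
|\alpha_{T,I}''|(\R)\leq2|I|/T\,.
\end{align}

Fix $N$, and let $E$ be the set of $s\in[-N,N]$ where the sum defining $A_p(f)$ is at most $N$. A gap $I$ is \emph{good} if $|I\cap E|\geq|I|/2$, and \emph{bad} otherwise. For a good $T$-gap, \eqref{eq:gap} gives
\begin{align*}
\Big(\frac{|I|}T\Big)^q|I|\lesssim\int_{I\cap E}\Big(\frac{f-f_{2T}}{2T}\Big)^{q/2}ds\,.
\end{align*}
Therefore
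\begin{align}\label{eq:goodsum}
\sum_{T\leq1/2}\ \sum_{I\text{ good $T$-gap}}\Big(\frac{|I|}T\Big)^q|I|<\infty\,.
\end{align}

Fix a dyadic $T_0\leq1/2$. If $s$ lies in a bad $T$-gap for some dyadic $T\leq T_0$, take the largest such $T$ and set $\tilde f(s)=f_T(s)$. Otherwise set $\tilde f(s)=f(s)$. This modifies $f$ on disjoint open intervals and keeps the values at their endpoints, so $\tilde f$ is $L$-Lipschitz. A density point of $E$ belongs to no sufficiently short bad gap. So it belongs to $\{f=\tilde f\}$ once $T_0$ is small. It remains to show that $\tilde f\in\G_p$.

By telescoping, $\tilde f=f_{T_0}+\sum\alpha_{T,I}$. The sum runs over the $T$-gaps $I$, $T\leq T_0$, that lie in no bad $T'$-gap with $T\leq T'\leq T_0$. All of them are good. As $f_{T_0}''$ is a locally finite measure, $f_{T_0}\in\G_p$ by Lemma~\ref{l:atoms} and a cut-off.

For a dyadic interval $Q$, let $A_Q$ be the sum of those $\alpha_{T,I}$ for which $|Q|/2<|I|\leq|Q|$ and the left endpoint of $I$ lies in $Q$. There are at most two of them for each $T$, and $T\geq|Q|/(4L)$. Summing \eqref{eq:alpha} as a geometric series, we get $|A_Q''|(\R)\lesssim|I|/T$, where $(T,I)$ is one of these pairs with the smallest $T$. By \eqref{eq:goodsum} and Lemma~\ref{l:atoms}, $S_q(\tilde f-f_{T_0})\in L^1(\R)$.
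\end{proof}

\section{Optimality}\label{s:opt}

In this section we prove Theorem~\ref{t:conv} and Corollary~\ref{c:strict}. For an interval $Q$ with midpoint $s_Q$, let $\Lambda_Q=\dist(\cdot,\R\setminus Q)$ be the hat function on $Q$. We expand $g$ in hat functions and solve the eikonal equation on both sides of the graph by the Hopf-Lax formula. The boundary datum is obtained by replacing each coefficient of $g$ with its absolute value. With this choice, a hat can interrupt only those characteristics that start from its own support.

\begin{proof}[Proof of Theorem~\ref{t:conv}]
If $p=1$, we may assume that $g$ has compact support, and we let $u$ be the distance to its graph. Near the graph, $u$ is the absolute value of the $C^2$ signed distance. Away from the graph, $u$ is locally semiconcave. So $m=i\nabla u\in BV_{\rm loc}(\R^2)$ has the required properties. Assume now $1<p\leq3$.

\emph{Step 1. The boundary datum.} For $\lambda\in(1/2,1)$ and $\tau\in(0,\lambda)$, consider the grid of intervals $Q=\tau+\lambda2^{-j}[k,k+1)$ of generation $j\geq0$. Let $I_0$ be the union of the intervals of generation 0 that meet $[-N,N]$. We keep only the intervals $Q\subset I_0$. The Faber-Schauder coefficient of $g$ along $\Lambda_Q$ is
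\begin{align*}
c_Q=-\Delta_{|Q|/2}\,g(s_Q)/|Q|,\qquad|c_Q|\leq\mathrm{Lip}(g)\,.
\end{align*}
The sum of $|c_Q|^q|Q|$ over generation $j$, averaged in $\tau$, is at most $\int_{-N-1}^{N+1}|\Delta_rg/r|^q\,ds$ with $r=\lambda2^{-j-1}$. Sum over $j$ and integrate with respect to $d\lambda/\lambda$. Since $g\in\G_p$, we can fix a grid such that
\begin{align}\label{eq:coeff}
\sum_Q|c_Q|^q|Q|<\infty\,.
\end{align}
As $q\leq2$, the sum $\sum_Qc_Q^2|Q|$ is also finite.

Fix $j_0$. For $j\geq j_0$, let $M_j$ be the sum of $|c_Q|\Lambda_Q'$ over the generations $j_0,\ldots,j$. This is a dyadic martingale. An interval $Q$ of generation $j\geq j_0$ is \emph{rejected} if $|M_j|>1/2$ on one of its halves. By Doob's inequality, the union of the rejected intervals has measure at most $8\sum c_Q^2|Q|$, summed over generations $j\geq j_0$. We choose $j_0$ so that this is less than $\e$.

Let $\mathcal Q$ be the family of intervals of generation at least $j_0$ that lie in no rejected interval. Let $\ell$ be the piecewise affine interpolation of $g$ on the intervals of generation $j_0$, extended by constants outside $I_0$. Set
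\begin{align*}
\tilde g=\ell+\sum_{Q\in\mathcal Q}c_Q\Lambda_Q,\qquad F=\sum_{Q\in\mathcal Q}|c_Q|\Lambda_Q\,.
\end{align*}
Then $F$ is $\frac12$-Lipschitz. The function $\tilde g$ is the affine interpolation of $g$ on each maximal rejected interval, and equals $g$ on the rest of $I_0$. In particular it is Lipschitz.

\emph{Step 2. The solution.} Let $\gamma(s)=(s,\tilde g(s))$, $t(x)=\dist(x,\gamma(\R))$, and
\begin{align*}
u(x)=\min_{s\in\R}\big(F(s)+|x-\gamma(s)|\big)\,.
\end{align*}
Since $F$ is $\frac12$-Lipschitz, $u\circ\gamma=F$, and every minimizer satisfies $t(x)\leq|x-\gamma(s)|\leq3t(x)$. The function $u$ is 1-Lipschitz. At a point of differentiability off the graph, the minimizer $s(x)$ is unique and $\nabla u(x)$ is the unit vector along $x-\gamma(s(x))$. So $m=i\nabla u$ solves \eqref{eq:eik}.

Let $F$ and $\tilde g$ be differentiable at $s$, let $e$ be the unit tangent to the graph there, and let $k=F'(s)/|\gamma'(s)|$. The blow-ups of $u$ at $\gamma(s)$ converge locally uniformly to
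\begin{align*}
\min_{r\in\R}\big(kr+|x-re|\big)=k\,x\cdot e+\sqrt{1-k^2}\,|x\cdot ie|\,.
\end{align*}
The gradients converge weakly. They have unit length, and so does their limit, so they converge strongly. Hence $\gamma(s)\in J_m$ for a.e.\ $s$.

It remains to prove the Besov estimate. Fix a disc $B$ and $0<|z|\leq1$, and set $\Theta(x)=|\nabla u(x+z)-\nabla u(x)|$. Let $K$ be a large constant, depending on $\mathrm{Lip}(g)$. For $T\in2^\Z$, let $X_T$ be the set of $x\in B$ such that $u$ is differentiable at $x$ and $x+z$, and
\begin{align*}
T\leq t(x)<2T,\qquad\Theta(x)>K|z|/T\,.
\end{align*}
Almost everywhere in $B\setminus\bigcup_TX_T$ we have $\Theta\lesssim\min(1,|z|/t)$. Since $p>1$, the integral of $\Theta^p$ over that set is $O(|z|)$. So it suffices to prove that
\begin{align}\label{eq:goal}
\sum_T\int_{X_T}\Theta^p\,dx\lesssim|z|\,.
\end{align}

\emph{Step 3. Large increments require concavity of the data.} Let $x\in X_T$, so that $|z|<2T/K$. Let $I(x)$ be the interval with endpoints $s=s(x)$ and $s'=s(x+z)$, and let $R=|I(x)|$. Then $R\lesssim T$ and $\Theta(x)\lesssim(|z|+R)/T$. For large $K$ this implies
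\begin{align}\label{eq:R}
K|z|\lesssim R,\qquad\Theta(x)\lesssim R/T\,.
\end{align}
For a function $f$, let $[f]$ denote $f$ minus its affine interpolation between $s$ and $s'$.

The function $\psi(\sigma)=F(\sigma)+|x-\gamma(\sigma)|$ is minimal at $s$. The corresponding function for $x+z$ is minimal at $s'$, and the difference of the two is $C|z|/T$-Lipschitz. Hence $0\leq\psi(s')-\psi(s)\leq C|z|R/T$, and
\begin{align}\label{eq:psi}
[\psi]\geq-C|z|R/T\qquad\text{on }I(x)\,.
\end{align}
It also follows that $A=|x-\gamma(s)|$ and $A'=|x-\gamma(s')|$ satisfy $|A-A'|\leq3R/4$.

Let $\sigma=(1-\vartheta)s+\vartheta s'$ with $1/4\leq\vartheta\leq3/4$, and let $\bar\gamma=(1-\vartheta)\gamma(s)+\vartheta\gamma(s')$. Then
\begin{align*}
\big((1-\vartheta)A+\vartheta A'\big)^2-|x-\bar\gamma|^2=\vartheta(1-\vartheta)\big(|\gamma(s)-\gamma(s')|^2-(A-A')^2\big)\gtrsim R^2\,.
\end{align*}
Since $A,A'\lesssim T$ and $|\gamma(\sigma)-\bar\gamma|=|[\tilde g](\sigma)|$, we deduce that $[\psi]\leq[F]+|[\tilde g]|-cR^2/T$ at $\sigma$. Combining this with \eqref{eq:R} and \eqref{eq:psi}, we obtain for large $K$
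\begin{align*}
\frac{R^2}T\lesssim[F](\sigma)+|[\tilde g](\sigma)|\leq|[\ell](\sigma)|+2\sum_{Q\in\mathcal Q}|c_Q|\max\big([\Lambda_Q](\sigma),0\big)\,.
\end{align*}
As $\Lambda_Q$ is nonnegative and 1-Lipschitz, $[\Lambda_Q](\sigma)\leq\min(\Lambda_Q(\sigma),R)$. If $s_Q\notin I(x)$, then $\Lambda_Q$ is convex on $I(x)$ and $[\Lambda_Q](\sigma)\leq0$. Let $P$ be the finite set of kinks of $\ell$, and let $\rho\in2^\Z$ satisfy $\rho/2<R\leq\rho$. We have shown that, for all $\sigma$ in the middle half of $I(x)$,
\begin{align}\label{eq:b}
\frac\rho T\leq Cb_\rho(\sigma)\,,
\end{align}
where
\begin{align*}
b_\rho(\sigma)=\mathbf 1_{\dist(\sigma,P)\leq\rho}+\sum_{Q\in\mathcal Q}|c_Q|\min\Big(1,\frac{|Q|}\rho\Big)\mathbf 1_{|\sigma-s_Q|<\min(|Q|/2,\rho)}\,.
\end{align*}
For each $\sigma$, at most one interval per generation contributes to this sum. So \eqref{eq:holder} gives
\begin{align*}
\int b_\rho^q\,d\sigma\lesssim\rho+\sum_QW(|Q|,\rho)^{-\kappa/2}|c_Q|^q|Q|\,.
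\end{align*}
Since $B$ is bounded, only values $\rho\lesssim1$ occur. By \eqref{eq:coeff},
\begin{align}\label{eq:sumb}
\sum_\rho\int b_\rho^q\,d\sigma<\infty\,.
\end{align}

\emph{Step 4. Summation.} Let $X_{T,\rho,\sigma}$ be the set of $x\in X_T$ such that $\rho/2<|I(x)|\leq\rho$ and $\sigma$ lies in the middle half of $I(x)$. This set is contained in $B_{CT}(\gamma(\sigma))$. So it is covered by a bounded number of discs of radius $T/4$ centered in $\{t\geq T\}$. On each concentric disc $D$ of radius $T/2$, consider
\begin{align*}
v(x)=\min_{|s-\sigma|\leq\rho}\big(F(s)+|x-\gamma(s)|-|x-\gamma(\sigma)|\big)\,.
\end{align*}
The functions in this minimum have gradients $O(\rho/T)$ and Hessians $O(\rho/T^2)$ on $D$. Hence $v$ is $C\rho/T$-Lipschitz and semiconcave with constant $C\rho/T^2$, which implies $|D^2v|(D)\lesssim\rho$.

We have $v\geq u-|\cdot-\gamma(\sigma)|$, with equality at $x$ and at $x+z$ when $x\in X_{T,\rho,\sigma}$. Therefore $\Theta(x)\leq|\nabla v(x+z)-\nabla v(x)|+C|z|/T$ a.e.\ on that set. For large $K$ the last term is at most $\Theta(x)/2$. Using also \eqref{eq:R}, we get
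\begin{align*}
\int_{X_{T,\rho,\sigma}}\Theta^p\,dx\lesssim\Big(\frac\rho T\Big)^q\int_{X_{T,\rho,\sigma}}\Theta\,dx\lesssim\Big(\frac\rho T\Big)^q\rho\,|z|\,.
\end{align*}
Each $x\in X_T$ belongs to $X_{T,\rho,\sigma}$ for one $\rho$ and for a set of $\sigma$ of measure at least $\rho/4$. Moreover $X_{T,\rho,\sigma}$ is empty unless \eqref{eq:b} holds. Consequently
\begin{align*}
\sum_T\int_{X_T}\Theta^p\,dx\lesssim|z|\sum_\rho\int\sum_{T\colon\rho/T\leq Cb_\rho(\sigma)}\Big(\frac\rho T\Big)^qd\sigma\lesssim|z|\sum_\rho\int b_\rho^q\,d\sigma\,.
\end{align*}
Together with \eqref{eq:sumb}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:strict}]
For $k\geq1$, let $\beta_k=c\,(k\log^2(k+1))^{-1/q}$. For the standard dyadic intervals $Q\subset[0,1)$, set $c_Q=\beta_k$ if $|Q|=32^{-k}$ for some $k\geq1$, and $c_Q=0$ otherwise. Define $\mathcal Q$ as in Step 1 above, with $j_0=0$, and let $g=\sum_{Q\in\mathcal Q}c_Q\Lambda_Q$. Then $g$ is Lipschitz, and $g\in\G_p$ by Lemma~\ref{l:atoms}. If $c$ is small, the set $A$ of points of $[0,1)$ lying in no rejected interval has positive measure.

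Let $s\in A$, and let $Q\ni s$ have length $32^{-k}$. Suppose that $|s-s_Q|\leq|Q|/16$, and let $|Q|/8\leq r\leq|Q|/4$. Then $s\pm r\in Q$ and $\Delta_r\Lambda_Q(s)\leq-|Q|/8$. The larger hats are affine on $Q$. The smaller ones add up to a function with values in $[0,\beta_k|Q|/62]$. Hence $|\Delta_rg(s)|\geq\beta_k|Q|/16$.

Up to a null set, the condition $|s-s_Q|\leq|Q|/16$ depends only on the $(k+1)$-th digit of $s$ in base 32. As $k$ varies, these events are independent and have probability $1/8$. For $0<q'<q$ we have $\sum_k\beta_k^{q'}=\infty$, and therefore $S_{q'}g=\infty$ a.e.\ on $A$.

By Theorem~\ref{t:conv}, there is a solution $m\in B^{1/p}_{p,\infty,\rm loc}(\R^2)$ such that $K=J_m\cap\{(s,g(s))\colon s\in A\}$ has positive length. Let $m'$ be as in the statement. Increasing $p'$ if necessary, we may assume $1<p'<p$. Then \eqref{eq:dini}, applied to $m'$, gives $\Hau(K\cap J_{m'})=0$.
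\end{proof}

\end{document}
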